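\documentclass{amsart}
\usepackage{mathtools,amssymb,enumerate,xcolor}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\Dfn}[1]{\emph{\color{blue}#1}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\osc}{\mathcal{O}}
\newcommand{\alt}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Perm}{\mathcal{P}}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\hw}{hw}
\DeclareMathOperator{\rot}{rot}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\rev}{rev}
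\DeclareMathOperator{\reco}{rc}
\DeclareMathOperator{\sort}{sort}
\DeclareMathOperator{\red}{red}
\DeclareMathOperator{\res}{res}

\title[Promotion and rotation via crystal morphisms]{Promotion of
oscillating and alternating tableaux and rotation, via crystal morphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Pfannerer, Rubey and Westbury proved that promotion and evacuation of
oscillating tableaux correspond to rotation and reversal of matchings,
and obtained analogous results for alternating tableaux and
permutations.

We give a short proof of their theorems, with the same bounds on the
rank and including tableaux of arbitrary shape. The point is that
Fomin's backward rule, written as an operation on words, is a morphism
of crystals. Sundaram's matching therefore extends to all words and is
constant on connected components.
\end{abstract}
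\maketitle

\section{Introduction}

Sundaram's correspondence~\cite{Sun} attaches a perfect matching to
every oscillating tableau of empty shape. Pfannerer, Rubey and
Westbury~\cite{PRW} showed that promoting the tableau rotates the
matching, and that evacuating it reflects the matching. They also
constructed a map from Stembridge's alternating tableaux~\cite{Stem} to
permutations, and proved that it behaves in the same way when the rank
is large enough.

This article offers a direct explanation. Encode an oscillating tableau
as a word $w=w_1\dots w_r$, writing $s$ when a cell is added to row $s$
and $\bar s$ when one is removed. Sundaram's matching then records which
letters cancel under the rewriting rules
\[
 s\,\bar t\to\bar t\,s\quad(s\neq t),\qquad
 s\,\bar s\to\ol{s-1}\,(s-1)\quad(s>1),\qquad
 1\,\bar1\to\emptyset .
\]
These rules make sense for any word, and a glance at the bracketing rule
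shows that the crystal operators do not change the resulting matching.
Now the first $r-1$ letters of the promotion of $w$ are obtained by
applying crystal operators to $w_2\dots w_r$. So every chord not
containing $1$ is shifted by one step, and the remaining chord has no
choice.

The proof in~\cite{PRW} takes a different route. It compares the growth
diagram of a permutation with that of its column rotation, in five
cases, using the behaviour of the Robinson--Schensted correspondence
under jeu de taquin and reversal. It then locates the crosses inside the
evacuation diagram, proves a stability theorem by a further case
analysis, and finally embeds oscillating tableaux into alternating ones.
We need no theorem about the Robinson--Schensted correspondence and no
evacuation diagram, and we treat the symplectic case directly. The
bounds on the rank come from a single inequality, except for promotion
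in the boundary case $n=r-1$ and the special case $n\leq2$.

Our ingredients have a history. The rewriting rules are among the
defining relations of Kwon's plactic algebra of extremal weight
crystals~\cite[(4.1)]{Kwon}, and we do not claim their compatibility
with the operators of type $A$ (Lemma~\ref{lem:morphism}) as new.
Labelling the edges of a growth diagram instead of its corners is
Viennot's idea~\cite{Vie1,Vie2}; for oscillating tableaux
see~\cite{BERT}. Crystal symmetries of Robinson--Schensted type maps are
exploited in~\cite{vL2,IMS}. From~\cite{PRW} we borrow, and prove again,
three small observations, which are pointed out where they occur. What
we add is the invariance of Sundaram's matching under the symplectic
crystal operators, and the deduction of the theorems from invariance.

We know of no other proof of these theorems. The symplectic case is used
as an input in~\cite{PPSS,HKP}. Other links between promotion and growth
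diagrams or chord diagrams were found by Akhmejanov~\cite{Akh}, by
Gaetz, Pechenik, Pfannerer, Striker and Swanson~\cite{GPPSS} and by
Pfannerer and Swanson~\cite{PS}. Lecomte~\cite{Lec} relates evacuation
to reversal for the orthogonal groups.

Section~\ref{sec:crystals} fixes notation and Section~\ref{sec:results}
states the theorems. Sections~\ref{sec:promotion} and~\ref{sec:growth}
recall the operators and the bijections, and translate them into the
language of words. The proofs are in Section~\ref{sec:proofs}.

\section{Crystals and words}\label{sec:crystals}

We consider words in the letters $s$ and $\bar s$, for $1\leq s\leq n$,
whose weights are the vectors $e_s$ and $-e_s$ in $\ZZ^n$. The
\Dfn{path} of $w=w_1\dots w_m$ is the sequence $\mu^0,\dots,\mu^m$ with
$\mu^k=\wt(w_1)+\dots+\wt(w_k)$, and the \Dfn{weight} of $w$ is $\mu^m$.
For $\rho\in\ZZ^n$ we put $|\rho|=\sum_i|\rho_i|$.

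For $1\leq i<n$, regard $i$ and $\ol{i+1}$ as opening brackets, regard
$i+1$ and $\bar i$ as closing brackets, and match brackets as usual. The
\Dfn{raising operator} $E_i$ changes the rightmost unmatched closing
bracket, by $i+1\mapsto i$ or $\bar i\mapsto\ol{i+1}$. It is undefined
if there is none. With these operators, the words with a given pattern
of bars form the $\GL(n)$-crystal of a tensor product of copies of the
vector representation and its dual. To obtain the $\Sp(2n)$-crystal of a
tensor power of the vector representation, one adds the operator $E_n$.
Its opening bracket is $n$, its closing bracket is $\bar n$, and it acts
by $\bar n\mapsto n$.

Write $w\sim w'$ if $w$ and $w'$ lie in the same connected component. We
use the following standard facts, see for example~\cite{BS}.
\begin{itemize}
\item[(C1)] The component of $w$ contains exactly one \Dfn{highest
 weight word} $\hw(w)$, that is, a word on which no $E_i$ is defined. A
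 word is of highest weight if and only if its path consists of dominant
 weights. These are the partitions for $\Sp(2n)$, and the weakly
 decreasing vectors, or \Dfn{staircases}, for $\GL(n)$.
\item[(C2)] An operator $E_i$ either leaves a given factor of a word
 unchanged or acts on it as $E_i$. Hence $w\sim w'$ implies
 $w_k\dots w_\ell\sim w'_k\dots w'_\ell$.
\item[(C3)] Applying a morphism of crystals to a factor of a word
 commutes with the $E_i$.
\end{itemize}

We need two commuting involutions. The \Dfn{reversal} $w^R$ is obtained
by reading $w$ backwards and exchanging $s$ with $\bar s$. The
\Dfn{dual} $w^\vee$ is obtained by exchanging $s$ with $\ol{n+1-s}$.
Duality acts on weights by $\rho^\vee=(-\rho_n,\dots,-\rho_1)$, and it
interchanges $E_i$ and $E_{n-i}$ for $1\leq i<n$.

\section{Results}\label{sec:results}

The four theorems below are Theorems~3.2, 3.3, 3.6 and~3.7
of~\cite{PRW}. The maps occurring in them are defined in
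Sections~\ref{sec:promotion} and~\ref{sec:growth}.

A \Dfn{partial standard Young tableau} has distinct entries from
$\{1,\dots,r\}$, increasing along rows and columns. To evacuate it,
standardise it, apply Sch\"utzenberger's evacuation, and relabel
increasingly with the numbers $r+1-i$, where $i$ runs over the original
entries.

\subsection{Oscillating tableaux and the symplectic groups}

An \Dfn{$n$-symplectic oscillating tableau} $\osc$ of length $r$ is the
path of a highest weight word of length $r$ for $\Sp(2n)$. Its
\Dfn{shape} is its last partition. Sundaram associates with $\osc$ a
matching $\M(\osc)$ of a subset of $\{1,\dots,r\}$ and a partial
standard Young tableau $\M_T(\osc)$ filled with the unmatched numbers.
The \Dfn{reversal} $\rev$ of a matching replaces each $i$ by $r+1-i$,
and the \Dfn{rotation} $\rot$ replaces each $i$ by $i-1$ modulo $r$.

\begin{thm}\label{thm:osc-ev}
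Every $n$-symplectic oscillating tableau $\osc$ satisfies
\[
 \M(\ev\osc)=\rev\M(\osc)\quad\text{and}\quad
 \M_T(\ev\osc)=\ev\M_T(\osc).
\]
\end{thm}

\begin{thm}\label{thm:osc-pr}
Every $n$-symplectic oscillating tableau $\osc$ of empty shape satisfies
\[
 \M(\pr\osc)=\rot\M(\osc)\quad\text{and}\quad\M(\ev\osc)=\rev\M(\osc).
\]
\end{thm}

\begin{rmk}
Our direction of rotation is that of~\cite[Sec.~6]{PRW}, where the first
row and column of a filling are moved to the end. The formula
in~\cite[Sec.~3]{PRW} is written with the opposite shift. The direction
can be checked on $1\bar111\bar1\bar1$, whose promotion is
$111\bar1\bar1\bar1$.
\end{rmk}

\subsection{Alternating tableaux and the general linear groups}

A \Dfn{$\GL(n)$-alternating tableau} $\alt$ of length $r$ is the path of
a highest weight word $s_1\bar t_1\dots s_r\bar t_r$ for $\GL(n)$.
In~\cite{PRW} it is mapped to a partial permutation $\Perm(\alt)$ of
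$\{1,\dots,r\}$ and two partial standard Young tableaux $\Perm_P(\alt)$
and $\Perm_Q(\alt)$. If the shape is empty, $\Perm(\alt)$ is a
permutation. The \Dfn{reverse-complement} $\reco\pi$ maps $r+1-i$ to
$r+1-\pi(i)$, and the \Dfn{rotation} $\rot\pi$ maps $i-1$ to $\pi(i)-1$
modulo $r$.

\begin{thm}\label{thm:alt-ev}
Every $\GL(n)$-alternating tableau $\alt$ of length
$r\leq\lfloor\frac{n+1}2\rfloor$ satisfies
\[
 \Perm(\ev\alt)=\reco\Perm(\alt),\quad
 \Perm_P(\ev\alt)=\ev\Perm_P(\alt),\quad
 \Perm_Q(\ev\alt)=\ev\Perm_Q(\alt).
\]
\end{thm}

\begin{thm}\label{thm:alt-pr}
For $\GL(n)$-alternating tableaux $\alt$ of empty shape and length $r$
we have
\begin{enumerate}[(a)]
\item $\Perm(\pr\alt)=\rot\Perm(\alt)$ if $n\geq r-1$ or $n\leq2$;
\item $\Perm(\ev\alt)=\reco\Perm(\alt)$ if $n\geq r$, or if $n=r-1$ is
 odd;
\item $\Perm(\ev\alt)=\reco\Perm(\alt)^{-1}$ if $n\leq2$.
\end{enumerate}
\end{thm}

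From now on we identify a tableau with its word.

\section{Promotion, evacuation and connected components}
\label{sec:promotion}

Lusztig's involution $\eta$ maps every component of a crystal to itself
and commutes with isomorphisms. On single letters it exchanges $s$ and
$\bar s$ for $\Sp(2n)$. For $\GL(n)$ it replaces $s$ by $n+1-s$ and
keeps the bar, if there is one. By Henriques and Kamnitzer~\cite{HK},
the maps
\[
 \ev(c_1\dots c_r)=\eta\big(\eta(c_r)\dots\eta(c_1)\big),\qquad
 \pr(c_1\dots c_r)=\eta\big(\eta(c_2\dots c_r)\,\eta(c_1)\big)
\]
are isomorphisms from a tensor product of $r$ crystals to the reversed,
respectively cyclically shifted, product. They give the action of the
elements $\mathrm s_{1,r}$ and $\mathrm s_{1,r}\mathrm s_{2,r}$ of the
cactus group, which is how \Dfn{evacuation} and \Dfn{promotion} are
defined in~\cite{PRW}. For a highest weight word $w=c_1\dots c_r$, (C1)
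and (C2) give
\begin{equation}\label{eq:def}
 \ev w=\hw\big(\eta(c_r)\dots\eta(c_1)\big),\qquad
 \pr w\text{ begins with }\hw(c_2\dots c_r).
\end{equation}
For oscillating tableaux the $c_i$ are single letters. For alternating
tableaux they are the blocks $s\bar t$.

For both groups, let $p$ denote promotion with respect to single
letters, and put $w^*=\eta(w_m)\dots\eta(w_1)$. Thus $w^*=w^R$ for
$\Sp(2n)$, and $w^*=(w^R)^\vee$ for $\GL(n)$. Since $w\mapsto\eta(w^*)$
is an isomorphism,
\begin{equation}\label{eq:weight}
 \wt\hw(w^*)=\wt\hw(w).
\end{equation}

For an alternating tableau $w$ of empty shape we have $\pr w=p^2w$, as
observed in~\cite[Sec.~4.3]{PRW}. Indeed, both words begin with
$\hw(w_3\dots w_{2r})$, and both paths must end with $e_1,0$.

The following general description of $p$ is used only in
Lemmas~\ref{lem:classical} and~\ref{lem:padding}.

\begin{thm}[van Leeuwen~{\cite[Rule~4.1.1]{vL}},
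 Lenart~{\cite[Thm.~4.4]{Len}}]\label{thm:local}
Let $w$ be a highest weight word for $\GL(n)$ with path
$\mu^0,\dots,\mu^m$. The path $\hat\mu^0,\dots,\hat\mu^{m-1}$ of
$\hw(w_2\dots w_m)$ satisfies
\[
 \hat\mu^k=\sort(\hat\mu^{k-1}+\mu^{k+1}-\mu^k),
\]
where $\sort$ arranges the entries in decreasing order. Each difference
$\mu^k-\hat\mu^{k-1}$ has the form $\pm e_i$.
\end{thm}

A highest weight word without bars lists the rows containing
$1,2,\dots$ in a standard Young tableau. For such words, the rule above
is Fomin's description~\cite{FomApp} of deleting the smallest entry and
performing a jeu de taquin slide.

\begin{lemma}\label{lem:classical}
If $u$ is a highest weight word without bars, then for both groups
$\hw(u^*)$ is Sch\"utzenberger's evacuation $\ev u$.
\end{lemma}
\begin{proof}
Let $u$ have length $m$, and let $x$ be its suffix of length $k$. By
(C2) and~\eqref{eq:weight}, the $k$-th weight on the path of $\hw(u^*)$
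is $\wt\hw(x)$. This does not depend on the group, because $E_n$ is
undefined on words without bars. It is the shape left after $m-k$
deletions and slides, which by definition is the $k$-th shape of
$\ev u$.
\end{proof}

\section{Growth diagram bijections on words}\label{sec:growth}

Consider a cell with partitions $\kappa$, $\mu$ and $\nu$ at its
top-left, top-right and bottom-right corners, where each of $\kappa$ and
$\nu$ equals $\mu$ or is obtained from it by removing one cell. Fomin's
\Dfn{backward rule}~\cite{Fom,Roby} puts $\kappa\cap\nu$ at the
bottom-left corner, unless $\kappa=\nu=\mu-e_s$. In that case it puts
$\kappa-e_{s-1}$ there if $s>1$. If $s=1$, it puts $\kappa$ there and
marks the cell with a cross.

Label each edge with the row in which its two partitions differ, and
with $0$ if they agree. The rule then reads as follows.
\begin{itemize}
\item[(B)] A cell receives a label $a$ from above and a label $b$ from
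 the right. It passes $a$ downwards and $b$ to the left, first
 decreasing both by $1$ if $a=b>0$. It contains a cross if $a=b=1$.
\end{itemize}

\subsection{Sundaram's correspondence}

In Roby's description~\cite{Roby}, there is a cell $(i,j)$ in column $i$
and row $j$ for all $1\leq i<j\leq r$, rows being counted from the top.
The partitions of $\osc$ are written along the diagonal border, with the
smaller of two consecutive partitions at the corner between them. After
applying the backward rule, the crosses give the pairs $\{i,j\}$ of
$\M(\osc)$, and the chain of partitions on the bottom border gives
$\M_T(\osc)$.

In terms of the word $w$, the label entering column $i$ is $s$ if
$w_i=s$, the label entering row $j$ is $t$ if $w_j=\bar t$, and all
other entering labels are $0$. This prescription and rule (B) define an
\Dfn{array} of labels for an arbitrary word. We can evaluate it by
rewriting.

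\begin{defn}
A \Dfn{move} on two adjacent letters is either a \Dfn{swap}
\[
 s\,\bar t\to\bar t\,s\quad(s\neq t),\qquad
 s\,\bar s\to\ol{s-1}\,(s-1)\quad(s>1),
\]
or the \Dfn{cancellation} of a factor $1\bar1$. Each letter carries a
\Dfn{name}, initially its position. In a swap the unbarred letter keeps
its name, and so does the barred letter.

To \Dfn{reduce} $w$, apply moves until all barred letters precede all
unbarred ones. Let $\red(w)$ be the resulting word, and let $\M(w)$ be
the set of pairs of names that were cancelled.
\end{defn}

\begin{lemma}\label{lem:array}
Let $w$ be any word.
\begin{enumerate}[(a)]
\item $\M(w)$ and $\red(w)$ do not depend on the order of the moves.
\item The matching of a factor $w_k\dots w_\ell$ consists of the pairs
 of $\M(w)$ contained in $\{k,\dots,\ell\}$.
\item $\M(w^R)=\rev\M(w)$ and $\red(w^R)=\red(w)^R$.
\item If $w$ is an oscillating tableau $\osc$, then $\M(w)=\M(\osc)$.
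 The word $\red(w)$ has no bars, and its letter named $i$ is the row of
 $\M_T(\osc)$ containing $i$. These data determine $w$.
\end{enumerate}
\end{lemma}
\begin{proof}
In any reduction, an unbarred letter meets the barred letters to its
right in increasing order of their names, and a barred letter meets the
unbarred letters to its left in decreasing order. A cancelled letter,
like the label $0$, has no further effect. So a move on the letters
named $i$ and $j$ is the application of (B) to the cell $(i,j)$. The
cancelled pairs are the crosses, and the surviving letters are the
non-zero labels leaving the array. This proves~(a).

Part (b) holds because the cell $(i,j)$ depends only on $w_i\dots w_j$,
and (c) holds because the reversal of a move is a move. For (d), note
that all partitions on the left border are empty, and that (B) can be
inverted once the crosses are known.
\end{proof}

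\begin{example}
Take $w=121\bar22\bar113\bar3$, the running example of~\cite{PRW}.
Moving the barred letters to the left one after the other, with names as
subscripts, gives
\[
 w\;\to\;1_2\,1_3\,2_5\,\bar1_6\,1_7\,3_8\,\bar3_9
  \;\to\;1_2\,2_5\,1_7\,3_8\,\bar3_9\;\to\;1_5\,1_7\,2_8 .
\]
So $\M(w)=\{\{1,4\},\{3,6\},\{2,9\}\}$, and the tableau has first row
$5,7$ and second row $8$.
\end{example}

\subsection{The variant for alternating tableaux}\label{sec:variant}

The \Dfn{positive part} of a staircase $\rho$ is the partition formed by
its positive entries. Its \Dfn{negative part} is the positive part of
$\rho^\vee$. In~\cite[Sec.~5.2]{PRW} the staircases of $\alt$ are
written along the path in an $r\times r$ square that starts at the
top-left corner and steps alternately right and down. The backward rule
is applied to the positive parts below this path and, rotated by
$180^\circ$, to the negative parts above it. A cross in column $i$ and
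row $j$ means that $\Perm(\alt)$ maps $i$ to $j$. The two tableaux are
read off the bottom and the right border.

To translate this, let $w$ be any highest weight word for $\GL(n)$. Call
a letter of $w$ \Dfn{positive} if its step changes the positive part of
the staircase, and \Dfn{negative} otherwise. Let $w_+$ be the subword of
positive letters and let $w_-=(w^\vee)_+$, all letters keeping their
names. Both words are oscillating tableaux: their paths list the
positive and the negative parts. Put
\[
 \D(w)=\M(w_+)\cup\M(w_-).
\]
If $w$ has weight zero, this is a perfect matching.

When $w$ is the word of $\alt$, step $2i-1$ lies in column $i$ and step
$2j$ lies in row $j$. A negative letter sends the label $0$ into the
region below the path, and a positive letter sends $0$ into the region
above it. Up to such zeros, the two regions are the arrays of $w_+$ and
$w_-$. Hence
\begin{equation}\label{eq:perm}
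 \Perm(\alt)\text{ maps $i$ to $j$}\iff\{2i-1,2j\}\in\D(w),
\end{equation}
and the two tableaux are $\red(w_+)$ and $\red(w_-)$, with the names
$2i-1$ and $2i$ replaced by $i$. The pairs of $\M(w_+)$ are those whose
smaller element is odd. So by Lemma~\ref{lem:array}(d), $\Perm$ is
injective on tableaux of empty shape.

\section{Proofs}\label{sec:proofs}

We first show that moves commute with the crystal operators. This
settles the symplectic case almost at once. For $\GL(n)$ we must also
check that moves respect the division into positive and negative
letters, and this is where the rank enters. The cases $n=r-1$ and
$n\leq2$ come last.

\subsection{Invariance}

\begin{lemma}\label{lem:morphism}
For $\GL(n)$, the words $1\bar1$ and $\bar nn$ are isolated vertices of
weight zero, and the swap is an isomorphism of crystals from the
remaining words $s\bar t$ to the remaining words $\bar ts$.
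\end{lemma}
\begin{proof}
The swap is a weight preserving bijection between these sets. Fix $i<n$.
The first of the two $E_i$-strings
\[
 (i+1)\,\bar i\;\mapsto\;(i+1)\,\ol{i+1}\;\mapsto\;i\,\ol{i+1},
 \qquad\quad
 \bar i\,(i+1)\;\mapsto\;\bar i\,i\;\mapsto\;\ol{i+1}\,i
\]
is sent to the second. Every other word $s\bar s$ or $\bar ss$ is a
matched pair of brackets or contains no bracket. Every other word
$s\bar t$ with $s\neq t$ contains at most one bracket, and the swap only
transposes its letters.
\end{proof}

By (C3), a sequence of swaps and cancellations that applies to $w$
therefore applies, at the same positions, to every word in the
$\GL(n)$-component of $w$, and commutes with $E_1,\dots,E_{n-1}$.

Let $\res(w)$ be the word obtained from $\red(w)$ by sorting the letters
by name and then forgetting the names.

\begin{prop}\label{prop:invariance}
Let $w$ be any word and $1\leq i\leq n$. If $E_iw$ is defined, then
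$\M(E_iw)=\M(w)$. Moreover, $\res(w)$ determines whether $E_iw$ is
defined, and it determines $\res(E_iw)$.
\end{prop}
\begin{proof}
For $i<n$, we have just seen that $\M(E_iw)=\M(w)$ and
$\red(E_iw)=E_i\red(w)$. The rest follows because $\res(w)$ is
equivalent to the word $\red(w)$ together with the pattern of bars of
$\res(w)$, and $E_i$ does not change this pattern.

Let $i=n$. No move creates a letter $n$ or $\bar n$. The subword formed
by these letters changes only by losing an adjacent pair $n\bar n$, and
at the end of the reduction it has the form $\bar n\dots\bar n\,n\dots n$.
So the letters $n$ and $\bar n$ of $\res(w)$ are precisely the unmatched
brackets of $w$. Such a letter takes part only in swaps with $s\neq t$.
The other letters are therefore reduced as if it were absent.

Now $E_n$ turns the last unmatched $\bar n$ into an unmatched $n$. Hence
it preserves $\M(w)$, and it changes the last $\bar n$ of $\res(w)$ into
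$n$.
\end{proof}

\subsection{Oscillating tableaux}

\begin{proof}[Proof of Theorem~\ref{thm:osc-ev}]
We have $\ev w=\hw(w^R)$. Proposition~\ref{prop:invariance} and
Lemma~\ref{lem:array}(c) give $\M(\ev w)=\M(w^R)=\rev\M(w)$.

Let $u=\res(w)$ be the word of the standardisation of $\M_T(\osc)$. Then
$\res(w^R)=u^R=\res(u^R)$. By Proposition~\ref{prop:invariance}, the
same raising operators take $w^R$ and $u^R$ to highest weight words, and
$\res(\ev w)=\res(\hw(u^R))$. This is $\ev u$ by
Lemma~\ref{lem:classical}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:osc-pr}]
Only promotion remains. By~\eqref{eq:def} and
Proposition~\ref{prop:invariance}, the first $r-1$ letters of $\pr w$
have the same matching as the last $r-1$ letters of $w$. By
Lemma~\ref{lem:array}(b), the perfect matchings $\M(\pr w)$ and
$\rot\M(w)$ thus have the same pairs avoiding $r$. Hence they are equal.
\end{proof}

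\subsection{Alternating tableaux}

In this subsection the group is $\GL(n)$. Conjugating the moves by
$\vee$ gives the \Dfn{dual moves}. These are the inverse swaps and the
cancellation of $\bar nn$. By Lemma~\ref{lem:morphism}, moves and dual
moves commute with the $E_i$, so they preserve highest weight words.

Consider a move or dual move at positions $k+1$ and $k+2$ of a highest
weight word with path $\mu^0,\dots,\mu^m$. We call it \Dfn{safe} unless
$\mu^k=\mu^{k+2}$ and this staircase has no zero entry. Such a staircase
has $|\mu^k|\geq n$, so for an unsafe move
\begin{equation}\label{eq:unsafe}
 n\leq k,\qquad\text{and}\qquad n\leq\min(k,m-k-2)\ \text{ if }\mu^m=0.
\end{equation}

\begin{lemma}\label{lem:safe}
A safe move or dual move does not change $\red(w_+)$ and $\red(w_-)$. It
does not change $\M(w_+)$ and $\M(w_-)$ either, with one exception: a
cancelled factor $1\bar1$ is a pair of $\M(w_+)$, a cancelled factor
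$\bar nn$ is a pair of $\M(w_-)$, and this pair is removed.
\end{lemma}
\begin{proof}
By duality it suffices to consider a move on a factor $s\bar t$. Let
$\kappa=\mu^k$. If $s=t=1$, then $\kappa_1\geq0$ because $\kappa$ has a
zero. So both letters are positive, and the move is a cancellation in
$w_+$.

In a swap, each letter stays positive or stays negative. For $s\neq t$
this is clear, since the letters act on different entries. For $s=t>1$
we have $\kappa_{s-1}>\kappa_s$. The old letters are positive if and
only if $\kappa_s\geq0$, and the new ones are positive if and only if
$\kappa_{s-1}>0$. These conditions agree because $\kappa$ has a zero.
Thus the swap induces a swap in $w_+$, an inverse swap in $w_-$, or no
change in either. Now apply Lemma~\ref{lem:array}(a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alt-pr}(a) for $n\geq r$]
Let $w$ be a highest weight word of weight zero and length $2r$, with
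any pattern of bars. By~\eqref{eq:unsafe}, all moves in its reduction
are safe. Each cancelled pair belongs to $\M(w_+)$, and the positive
subword of $\red(w)$ has empty matching. So $\M(w_+)=\M(w)$. The same
applies to $w^\vee$, whence
\[
 \D(w)=\M(w)\cup\M(w^\vee).
\]
The right hand side is defined for all words, is constant on components,
and restricts to factors as in Lemma~\ref{lem:array}(b). As in the proof
of Theorem~\ref{thm:osc-pr}, the perfect matchings $\D(pw)$ and
$\rot\D(w)$ have the same pairs avoiding $2r$, and so are equal. The
claim follows from $\pr=p^2$ and~\eqref{eq:perm}.
\end{proof}

For evacuation we need Lusztig's involution on blocks. Let $\tau$ send
$\bar nn$ to $1\bar1$, and any other word $\bar ts$ to its inverse swap.
This is an isomorphism by Lemma~\ref{lem:morphism}. So
$c\mapsto\tau(\eta(c^*))$ is an automorphism of the crystal of blocks
$c=s\bar t$. That crystal is multiplicity free, so the automorphism is
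the identity, and $\eta(c)=\tau(c^*)$. Applying $\tau$ block by block,
we obtain from~\eqref{eq:def}
\begin{equation}\label{eq:tau}
 \ev w=\tau(x),\qquad\text{where }x=\hw(w^*).
\end{equation}

\begin{proof}[Proof of Theorems~\ref{thm:alt-ev} and~\ref{thm:alt-pr}(b)]
On each block of $x$, the map $\tau$ is an inverse swap, or a
cancellation followed by an inverse cancellation. These are safe
by~\eqref{eq:unsafe}. Indeed, in Theorem~\ref{thm:alt-ev} we have
$k\leq2r-2<n$. In Theorem~\ref{thm:alt-pr}(b), the number
$\min(k,2r-k-2)$ is even and at most $r-1$, hence less than $n$.

By Lemma~\ref{lem:safe}, the only effect of $\tau$ on $\D(x)$ and
$\red(x_\pm)$ is therefore to exchange the positions $2i-1$ and $2i$ for
each $i$. Reversal followed by this exchange turns $\{2i-1,2j\}$ into
$\{2(r+1-i)-1,\,2(r+1-j)\}$. By~\eqref{eq:perm} it remains to show that
\begin{equation}\label{eq:goal}
 \D(x)=\rev\D(w)\qquad\text{and, ignoring names,}\qquad
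 \red(x_\pm)=\ev\red(w_\pm).
\end{equation}

\emph{Empty shape.} The path of $w^*$ is
$(\mu^{2r})^\vee,\dots,(\mu^0)^\vee$. So $x=w^*$ and $x_\pm=(w_\mp)^R$,
and \eqref{eq:goal} follows from Lemma~\ref{lem:array}(c).

\emph{Arbitrary shape, $2r\leq n+1$.} Now all moves and dual moves are
safe. Reduce $w$, and then apply dual moves as long as possible. The
result is a word $y=u\,v^\vee$, where $u$ and $v$ have no bars. By
Lemma~\ref{lem:safe}, the first phase cancels exactly the pairs of
$\M(w_+)$, and the second those of $\M(w_-)$. So $\D(y)$ is empty, and
by Lemma~\ref{lem:array}(d) the words $y_\pm$ have no bars. Hence
\[
 u=y_+=\red(w_+),\qquad v=y_-=\red(w_-),
\]
and $|\wt y|$ equals the length of $y$.

The images of these moves under $*$ take $w^*$ to $y^*=(v^*)^\vee u^*$
and cancel the pairs of $\rev\D(w)$. Since they commute with the $E_i$,
they take $x$ to $z=\hw(y^*)$, cancelling the same pairs. By (C2) we
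have $z=(v')^\vee u'$ with $u'\sim u^*$ and $v'\sim v^*$.

By~\eqref{eq:weight}, $|\wt z|$ equals the length of $z$, so every step
of $z$ increases $|\cdot|$. This means that the unbarred letters of $z$
are positive and the barred ones negative. Thus $\D(z)$ is empty, and
$u'=z_+$ and $v'=z_-$ are highest weight words.
Lemma~\ref{lem:classical} gives $u'=\ev u$ and $v'=\ev v$. Applying
Lemma~\ref{lem:safe} to the moves from $x$ to $z$
yields~\eqref{eq:goal}.
\end{proof}

\subsection{\texorpdfstring{$\GL(r-1)$}{GL(r-1)}-alternating tableaux}

Here all words are highest weight words of weight zero and length $2r$.
Let $\iota$ pass from $\GL(r-1)$ to $\GL(r)$ by inserting a zero into
each staircase. This does not change $\D$. Call a word for $\GL(r)$
\Dfn{full} if it is not in the image of $\iota$, that is, if one of its
staircases has no zero. The common zero in the next proof and the
description of the full alternating tableau both appear
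in~\cite[Sec.~6]{PRW}. A counting argument replaces the rest of the
stability theorem proved there.

\begin{lemma}\label{lem:padding}
If $p\iota w$ is not full, then $p\iota w=\iota pw$.
\end{lemma}
\begin{proof}
Consider one step $\sort(\kappa+\nu-\lambda)$ of
Theorem~\ref{thm:local} for $\iota w$, where $\lambda=\kappa\pm e_i$ and
$\nu=\lambda\pm e_j$. The four vectors $\kappa$, $\lambda$, $\nu$ and
$\kappa+\nu-\lambda$ agree outside the positions $i$ and $j$, and each
has a zero. One of them has no zero at position $i$ or $j$. For $i=j$
this is because $\kappa_i\neq\lambda_i$. For $i\neq j$ it is because
they realise all four combinations of two values at $i$ and two values
at $j$. So the four vectors have a zero in a common position. Deleting
it gives the corresponding step for $w$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alt-pr}(a) for $n=r-1$]
In a full word, the staircase without zeros must be $\mu^r$, and its
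entries must be $\pm1$, because $|\mu^k|\leq\min(k,2r-k)$. So each of
the first $r$ steps turns a $0$ into $\pm1$, and each later step turns
$\pm1$ into $0$. By dominance, such a step is determined by whether its
letter is barred. Hence there is at most one full word for each pattern
of bars.

For the full alternating tableau $X$, both $X_+$ and $X_-$ have the form
$1\,2\dots a\,\bar a\dots\bar2\,\bar1$. Reducing such a word matches the
$k$-th unbarred letter with the $k$-th barred one. So $\Perm(X)$ is
$i\mapsto i+\lfloor r/2\rfloor$ modulo $r$, which is invariant under
rotation. The case $n=r$ and the injectivity of $\Perm$ give $\pr X=X$.

It follows that $\pr\circ\,\iota$ and $\iota\circ\pr$ are both
bijections from the $\GL(r-1)$-alternating tableaux onto the
$\GL(r)$-alternating tableaux other than $X$. Since $\pr=p^2$, two
applications of Lemma~\ref{lem:padding} show that they agree on $w$
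unless $p\iota w$ is full. This excludes at most one $w$. Two bijections
between the same sets cannot differ at just one point, so
$\pr\iota w=\iota\pr w$ for all $w$. The claim now follows from the case
$n=r$.
\end{proof}

\subsection{Rank at most two}

\begin{proof}[Proof of Theorem~\ref{thm:alt-pr}(a) and (c) for $n\leq2$]
For $n=1$ there is only one alternating tableau of length $r$, and its
permutation is the identity.

For $n=2$, let $\delta$ replace the opening brackets $1,\bar2$ by $1$
and the closing brackets $2,\bar1$ by $\bar1$. This map to words for
$\Sp(2)$ commutes with $E_1$, and hence with $p$ on highest weight words
of weight zero. Directly from the definitions,
$\delta(w^*)=(\delta w)^R$ and $\delta\circ\tau=\delta$.

If $w$ is an alternating tableau of empty shape, then $\delta w$ is a
Dyck path. Height $2a$ corresponds to the staircase $(a,-a)$, and height
$2a+1$ to $(a+1,-a)$. So the steps between heights $2a$ and $2a+1$ are
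the steps of $w_+$ between $a$ and $a+1$, and those between $2a+1$ and
$2a+2$ are the steps of $w_-$ between $a$ and $a+1$. In any Dyck path,
$\M$ pairs an up step with the next down step between the same two
heights. Therefore $\D(w)=\M(\delta w)$.

Theorem~\ref{thm:osc-pr} and~\eqref{eq:tau} now give
$\D(\pr w)=\rot^2\D(w)$ and $\D(\ev w)=\rev\D(w)$. By~\eqref{eq:perm}
the first equality is~(a). The second is~(c), because reversal turns
$\{2i-1,2j\}$ into $\{2(r+1-j)-1,\,2(r+1-i)\}$.
\end{proof}

\end{document}
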